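# A short proof of boundary regularity for fully nonlinear oblique derivative problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the $C^{\alpha}$, $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates of Li and Zhang for viscosity solutions of $F(D^2u)=f$ with an oblique boundary condition. Only interior regularity theory is quoted. The main step is a two-point maximum principle, which reduces a half-space Liouville theorem to the Liouville theorem in $\mathbb R^n$. One blow-up argument then gives both the $C^{1,\alpha}$ and the $C^{2,\alpha}$ estimate, for ranges of $\alpha$ that do not depend on the obliqueness constant.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain, and let $\Gamma\subset\partial\Omega$ be a relatively open $C^1$ portion with inner normal $\nu$. We consider

$$F(D^2u)=f\ \text{ in }\Omega,\qquad \beta\cdot Du+\gamma u=g\ \text{ on }\Gamma. \tag{1}$$

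The data are continuous, $|\beta|\le1$, and $\beta\cdot\nu\ge\delta_0>0$. No sign is imposed on $\gamma$. All operators $F$ satisfy

$$\mathcal M^-(Y)\le F(X+Y)-F(X)\le\mathcal M^+(Y),$$

where $\mathcal M^\pm$ are the Pucci operators with constants $0<\lambda\le\Lambda$. (The ellipticity condition of [CC, LZ] implies this one with $\lambda/n$ in place of $\lambda$.) We write $u\in S(f)$ if $\mathcal M^-(D^2u)\le|f|$ and $\mathcal M^+(D^2u)\ge-|f|$. This class contains the class $S(\lambda,\Lambda,f)$ of [CC, LZ].

Solutions are continuous on $\Omega\cup\Gamma$, and all equations are meant in the viscosity sense, as in [LZ]. In particular, if a $C^2$ function $\phi$ touches $u$ locally from below at a point of $\Gamma$, then $\beta\cdot D\phi+\gamma u\le g$ there. The inequality is reversed for touching from above.

For an open set $V$ and a given $\alpha\in(0,1)$, put

$$N_0(f;V)=\|f\|_{L^n(V)},\quad N_1(f;V)=\sup_{x\in V,\ r>0}r^{-\alpha}\|f\|_{L^n(V\cap B_r(x))},\quad N_2(f;V)=[f]_{C^\alpha(V)}.$$

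**Theorem 1.** *There are exponents $\alpha_0(n,\lambda,\Lambda,\delta_0)\in(0,1)$ and $\alpha_1(n,\lambda,\Lambda),\ \alpha_2(n,\lambda,\Lambda)\in(0,1]$ such that the following hold for every $\Omega'\Subset\Omega\cup\Gamma$.*

*(a) If $u\in S(f)$ in $\Omega$ and $\beta\cdot Du+\gamma u=g$ on $\Gamma$, then*
$$\|u\|_{C^{\alpha_0}(\overline{\Omega'})}\le C\big(\|u\|_{L^\infty(\Omega)}+\|f\|_{L^n(\Omega)}+\|g\|_{L^\infty(\Gamma)}\big).$$

*(b) If $u$ solves (1), $0<\alpha<\alpha_1$ and $\beta,\gamma,g\in C^\alpha(\overline\Gamma)$, then*
$$\|u\|_{C^{1,\alpha}(\overline{\Omega'})}\le C\big(\|u\|_{L^\infty(\Omega)}+N_1(f;\Omega)+\|g\|_{C^\alpha(\overline\Gamma)}\big).$$

*(c) If $u$ solves (1), $F$ is convex, $0<\alpha<\alpha_2$, $\Gamma\in C^{1,\alpha}$ and $\beta,\gamma,g\in C^{1,\alpha}(\overline\Gamma)$, then*
$$\|u\|_{C^{2,\alpha}(\overline{\Omega'})}\le C\big(\|u\|_{L^\infty(\Omega)}+[f]_{C^\alpha(\Omega)}+\|g\|_{C^{1,\alpha}(\overline\Gamma)}\big).$$

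*Here $C$ depends only on $n,\lambda,\Lambda,\delta_0,\alpha$, the sets $\Omega',\Omega,\Gamma$, and the norms of $\beta,\gamma$ in $L^\infty$, $C^\alpha$, $C^{1,\alpha}$ respectively.*

This contains the three main theorems of Li and Zhang [LZ, Theorems 1.1–1.3]. Their hypothesis on $f$ in (b) gives $N_1(f;\Omega)\le|B_1|^{1/n}C_f$. Theorem 9 below is the pointwise version of (b) and (c).

### Previous work

Classical solutions were studied by Lieberman and Trudinger [LT] and, for Bellman equations, by Safonov [Sa]. For viscosity solutions, Milakis and Silvestre [MS] treated the Neumann condition on a flat boundary, and Li and Zhang [LZ] treated (1).

After the Hölder estimate, the proof in [LZ] has five stages:

1. a comparison theorem up to $\Gamma$, based on Ishii's test functions [I];
2. existence for a mixed problem, by Perron's method;
3. a $C^{1,\alpha}$ estimate for the flat model, from tangential difference quotients and Dirichlet boundary regularity;
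4. a $C^{2,\alpha}$ estimate for the flat model, from Krylov's estimate, an equation for the boundary trace, and Dirichlet boundary regularity;
5. three perturbative iterations.

Later papers shorten or replace some of these stages. Chatzigeorgiou and Milakis [CM], in the parabolic case, reduce a constant oblique condition to the Neumann condition. Byun, Kim and Oh [BKO] and Bessa, da Silva and Ricarte [BDR] treat more general equations by compactness, building on the estimates of [LZ]. Erneta [E] follows the method of stage 3 for transmission problems. The earlier proofs for viscosity solutions that I know of all rest on the model estimates of stages 3 and 4.

### What is new

The proof below uses none of the five stages. It solves no auxiliary problem and quotes no boundary regularity theorem, oblique or Dirichlet.

The new steps are Lemma 6 and Theorem 7. For a half-space solution, Lemma 6 proves directly that $\beta\cdot Du=O(x_n)$, with no prior regularity up to the boundary. Under the growth condition of a blow-up limit, this forces $\beta\cdot Du$ to be a multiple of $x_n$. After subtracting a multiple of $x_n^2$, the solution is constant in the direction $\beta$. It therefore extends to an entire solution, and interior estimates finish the argument.

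As a by-product, $\alpha_1$ and $\alpha_2$ do not depend on $\delta_0$, unlike the exponents in [LZ]. In fact $\alpha_1$ is the interior exponent. The auxiliary existence and uniqueness theorems of [LZ] are neither used nor reproved.

The other ideas are known. The quadratic barrier of Section 3 is of the type used in [LT]. Restricting the slopes in the ABP argument, and applying Krylov's estimate [K] to $\beta\cdot Du$, are as in [MS, LZ]. The proof of Lemma 5 follows Caffarelli's simplification of [K]. Penalization is standard [CIL]. The blow-up method is Simon's [Si], in the form used by Serra [Se].

## 2. Preliminaries

### Interior theory

We use the following facts from [CC].

**(T1) Harnack inequality** [CC, Theorem 4.3]. If $0\le u\in S(f)$ in a bounded domain $W$ and $T\subset W$ is compact, then $\sup_Tu\le C(\inf_Tu+\|f\|_{L^n(W)})$, where $C=C(n,\lambda,\Lambda,T,W)$.

**(T2) Differences** [CC, Theorem 5.3, Proposition 2.9]. The difference of two solutions of $F(D^2u)=0$ in an open set lies in $S(0)$. The class $S(0)$ is closed under locally uniform limits.

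**(T3) Interior estimates** [CC, Proposition 4.10, Corollary 5.7, Theorems 6.6, 8.1, 8.3]. Consider three cases:

- $k=0$: $u\in S(f)$;
- $k=1$: $F(D^2u)=f$;
- $k=2$: $F(D^2u)=f$ with $F$ convex.

There is $a_k(n,\lambda,\Lambda)\in(0,1]$ such that in case $k$, for $0<\alpha<a_k$,

$$\|u\|_{C^{k,\alpha}(B_{1/2})}\le C(n,\lambda,\Lambda,\alpha)\big(\|u\|_{L^\infty(B_1)}+N_k(f;B_1)\big).$$

The usual term $|F(0)|$ is redundant here. Indeed, choose $t$ with $F(2tI)=0$. Then $u-t|x|^2\in S(f)$, so the ABP estimate [CC, Theorem 3.2] gives $|F(0)|\le C|t|\le C(\|u\|_{L^\infty}+\|f\|_{L^n})$. For $k=2$, first subtract $f(0)$ from $F$ and $f$.

We rescale freely. If $P$ is a polynomial of degree at most $2$ and $a,r>0$, then $v(x)=(u-P)(rx)/a$ solves

$$\widetilde F(D^2v)=r^2a^{-1}f(rx),\qquad \widetilde F(X)=r^2a^{-1}F(D^2P+ar^{-2}X). \tag{2}$$

The operator $\widetilde F$ has the same ellipticity constants as $F$, and is convex if $F$ is. The operator $-F(-X)$, which governs $-u$, also has the same constants. For a polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients.

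### Charts

Put

$$\delta=\delta_0/2,\qquad \rho=\min\{\lambda/(4n\Lambda),\ \delta/32\}.$$

We say that we are in a *chart of radius $R$* if, for $r\le R$,

$$\Omega_r:=\Omega\cap B_r=\{x\in B_r:x_n>\varphi(x')\},\qquad \Gamma_r:=\Gamma\cap B_r=\{x\in B_r:x_n=\varphi(x')\},$$

where $\varphi\in C^1$, $\varphi(0)=0$, $|D\varphi|\le\rho/6$, and $\beta_n\ge\delta$ on $\Gamma_R$. After a rigid motion, every point of $\Gamma$ is the centre of a chart. Dilations, and translations of the origin along $\Gamma$, preserve these conditions, with a different radius.

### Two routine lemmas

**Lemma 2 (comparison).** *Let $V$ be a bounded open set with $\overline V\cap\partial\Omega\subset\Gamma$. Let $G=\Omega\cap V$, $w\in C(\overline G)$ and $\sigma>0$. Suppose that*

$$\mathcal M^-(D^2w)\le|f|\text{ in }G,\qquad \beta\cdot Dw\le-2\sigma\text{ on }\Gamma\cap V,\qquad \|f\|_{L^n(G)}<n\lambda|B_1|^{1/n}\sigma.$$

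*Then $\min_{\overline G}w\ge\min_{\overline G\cap\partial V}w-\sigma\operatorname{diam}V$.*

*Proof.* For $|p|\le\sigma$, the function $w(y)-p\cdot y$ cannot attain its minimum on $\Gamma\cap V$, since $\beta\cdot p>-2\sigma$. If for some such $p$ it attains its minimum on $\partial V$, we are done. Otherwise all these minimum points form a compact subset of $G$. The ABP argument then gives $|B_\sigma|\le(n\lambda)^{-n}\int_G|f|^n$, a contradiction.

We recall that argument. The function $w_\varepsilon(x)=\min_{y\in\overline G}\{w(y)+|x-y|^2/(2\varepsilon)\}$ is semiconcave. If $y$ is a minimum point for the slope $p$, then $x=y+\varepsilon p$ minimizes $w_\varepsilon(x)-p\cdot x$, so $Dw_\varepsilon(x)=p$. Let $K_\varepsilon$ be the compact set of these points $x$. The map $Dw_\varepsilon:K_\varepsilon\to\overline B_\sigma$ is onto. It is Lipschitz because $(y_1-y_2)\cdot(p_1-p_2)\ge0$.

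At almost every $x\in K_\varepsilon$ the Hessian $D^2w_\varepsilon(x)$ exists and is nonnegative. Moreover $\lambda\operatorname{tr}D^2w_\varepsilon(x)\le|f(y)|$, since a translate of the graph of $w_\varepsilon$ touches $w$ from below at $y$. The area formula gives

$$|B_\sigma|\le\int_{K_\varepsilon}\det D^2w_\varepsilon\le(n\lambda)^{-n}\int_{K_\varepsilon}\sup_{B_{\varepsilon\sigma}(x)}|f|^n\,dx.$$

Let $\varepsilon\to0$ and use the continuity of $f$. ∎

**Lemma 3 (patching).** *In a chart of radius $1$, let $u$ be as in case $k$ of (T3), with $0<\alpha<a_k$ and $N_k(f;\Omega_1)\le1$. Suppose that for each $z\in\Gamma_{1/2}$ there is a polynomial $P_z$ of degree at most $k$ with $\|P_z\|\le1$ and $|u(y)-P_z(y)|\le|y-z|^{k+\alpha}$ in $\Omega_1$. Then $\|u\|_{C^{k,\alpha}(\overline\Omega_{1/4})}\le C(n,\lambda,\Lambda,\alpha)$.*

*Proof.* For $x\in\Omega_{1/4}$, take a nearest boundary point $z\in\Gamma_{1/2}$ and put $d=|x-z|$. Apply (T3) to $d^{-k-\alpha}(u-P_z)(x+d\,\cdot)$. It shows that the Taylor polynomial $P_x$ of $u$ at $x$ satisfies $|D^i(P_x-P_z)(x)|\le Cd^{k+\alpha-i}$ for $i\le k$, and

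$$|u(y)-P_x(y)|\le C|y-x|^{k+\alpha} \tag{3}$$

for $|y-x|<d/2$. In particular $\|P_x\|\le C$. For the remaining $y\in\Omega_1$ we have $|y-z|\le3|y-x|$, and (3) follows by writing $u-P_x=(u-P_z)+(P_z-P_x)$.

Now let $x,y\in\Omega_{1/4}$ and $r=|x-y|$. By (3), $|P_x-P_y|\le Cr^{k+\alpha}$ on the ball $B_{r/2}(x+re_n)\subset\Omega_1$. Hence $|D^i(P_x-P_y)(y)|\le Cr^{k+\alpha-i}$ for $i\le k$, which proves the lemma. ∎

## 3. Decay of oscillation

Let

$$b(x)=x_n+x_n^2-4\rho|x'|^2,\qquad U=\{|x'|<1,\ |x_n|<\rho\}.$$

By the choice of $\rho$, we have $\mathcal M^-(D^2b)>0$. Also $\beta\cdot Db\ge\delta(1-2\rho)-8\rho\ge\delta/2$ in $U$ whenever $|\beta|\le1$ and $\beta_n\ge\delta$. Furthermore,

$$b\le2\rho\text{ in }\overline U,\qquad b\le-2\rho\text{ on }\overline U\cap\{|x'|=1\},\qquad b\ge-\rho\text{ in }B_{\rho/2}. \tag{4}$$

Put $W=B_3\cap\{x_n>\rho/2\}$ and $T=\{|x'|\le2,\ x_n=\rho\}$. By (T1) there are $c,\varepsilon_0\in(0,1)$, depending only on $n,\lambda,\Lambda,\rho$, such that

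$$0\le u\in S(f)\text{ in }W,\quad u(\rho e_n)\ge\rho/2,\quad \|f\|_{L^n(W)}\le\varepsilon_0\quad\Longrightarrow\quad u\ge4\rho c\text{ on }T. \tag{5}$$

**Proposition 4.** *In a chart of radius $1$, let $u\in S(f)$ in $\Omega_1$ and $\beta\cdot Du=g$ on $\Gamma_1$. Then*

$$\|u\|_{C^{\alpha_0}(\overline\Omega_{1/4})}\le C\big(\|u\|_{L^\infty(\Omega_1)}+\|f\|_{L^n(\Omega_1)}+\|g\|_{L^\infty(\Gamma_1)}\big),$$

*where $\alpha_0\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda,\delta_0$.*

*Proof.* We first show that, in a chart of radius $3$,

$$\operatorname*{osc}_{\Omega_{\rho/2}}u\le\Big(1-\frac{c\rho}2\Big)\operatorname*{osc}_{\Omega_3}u+\frac1\varepsilon\big(\|f\|_{L^n(\Omega_3)}+\|g\|_{L^\infty(\Gamma_3)}\big) \tag{6}$$

for a small $\varepsilon=\varepsilon(n,\lambda,\Lambda,\delta_0)\le\varepsilon_0$. After multiplying $u$ by a nonzero constant and adding a constant, we may assume that $\inf_{\Omega_3}u=0$, $\sup_{\Omega_3}u=1$ and $u(\rho e_n)\ge1/2$. We may also assume $\|f\|_{L^n}+\|g\|_{L^\infty}\le\varepsilon$, since otherwise (6) is trivial.

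Since $|\varphi|\le\rho/2$, we have $W\subset\Omega_3$, and the bottom of $U$ lies outside $\overline\Omega$. By (4) and (5), the function $w=u-c(b+2\rho)$ is nonnegative on $\overline\Omega\cap\partial U$. It satisfies $\mathcal M^-(D^2w)\le|f|$ in $\Omega\cap U$ and $\beta\cdot Dw\le\varepsilon-c\delta/2$ on $\Gamma\cap U$. For small $\varepsilon$, Lemma 2 applies with $V=U$ and $\sigma=c\rho/6$, and gives $w\ge-c\rho/2$. By (4), $u\ge c\rho/2$ in $\Omega_{\rho/2}$. This proves (6).

Now apply (6), rescaled, to the balls $B_r(z)$ with $z\in\Gamma_{1/2}$ and $r\le1/2$. The last term acquires a factor $r/3$. Iterating gives

$$|u(y)-u(z)|\le C|y-z|^{\alpha_0}\big(\|u\|_{L^\infty}+\|f\|_{L^n}+\|g\|_{L^\infty}\big)$$

for some $\alpha_0\in(0,a_0)$. Lemma 3 with $k=0$ finishes the proof. ∎

**Proof of Theorem 1(a).** Write the boundary condition as $\beta\cdot Du=g-\gamma u$. Cover $\overline{\Omega'}$ by finitely many balls in which Proposition 4 or (T3) gives the estimate. ∎

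The same barrier proves the form of Krylov's estimate that we need. Let $H=\{x_n>0\}$ and $B_r^+=B_r\cap H$.

**Lemma 5 (Krylov).** *There are $a_*\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda$, with the following property. If $w\in S(0)$ in $B_R^+$ and $q=w/x_n$ is bounded, then*

$$\operatorname*{osc}_{B_r^+}q\le C(r/R)^{a_*}\operatorname*{osc}_{B_R^+}q\qquad(0<r\le R).$$

*Proof.* In this proof take $\delta=1$ in the definition of $\rho$. By scaling and iteration it suffices to show that $\operatorname{osc}_{B_\rho^+}q\le(1-c)\operatorname{osc}_{B_3^+}q$. After multiplying $w$ by a nonzero constant and adding a multiple of $x_n$, we may assume that $q$ has infimum $0$ and supremum $1$ on $B_3^+$, and that $q(\rho e_n)\ge1/2$.

Let $z\in\partial H$ with $|z|\le1$. By (4) and (5), $w\ge c\,b(\cdot-z)$ on the top and side of $(z+U)\cap H$. This also holds on the bottom, where $w$ extends continuously by $0$ and $b(\cdot-z)\le0$. Since $\mathcal M^-(D^2b)>0$, it holds inside. Taking $x'=z'$ gives $q\ge c$ in $B_\rho^+$. ∎

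From now on we set

$$\alpha_1=a_1,\qquad \alpha_2=\min\{a_2,a_*\}.$$

## 4. The Liouville theorem

In this section $\beta$ is a constant vector and $u_\beta=\beta\cdot Du$. By (T3), solutions of $F(D^2u)=0$ in $H$ are $C^1$ in the open set $H$.

**Lemma 6.** *Let $\beta_n=1$, and let $u\in C(\overline H)$ satisfy*

$$F(D^2u)=0\text{ in }H,\qquad \beta\cdot Du=0\text{ on }\partial H,\qquad |u(x)|\le L(1+|x|)^3.$$

*Then $|u_\beta(te_n)|\le Ct$ for $0<t\le1$, where $C=C(n,\lambda,\Lambda,|\beta|,L)$.*

*Proof.* On the slab $0\le y_n\le1$, let

$$\psi(y)=(2-y_n^2)\cosh(\mu|y'|)-2+2y_n.$$

Then $D^2\psi=\cosh(\mu|y'|)\,\big(-2e_n\otimes e_n+O(\mu)\big)$, uniformly in the slab. Fix $\mu=\mu(n,\lambda,\Lambda)>0$ so small that $\mathcal M^+(D^2\psi)<0$. Note that

$$\psi(y)\ge\cosh(\mu|y'|)-1+y_n,\qquad \psi(te_n)\le2t.$$

Let $\pi x=x-x_n\beta$ be the projection onto $\partial H$ along $\beta$. We claim that, for a suitable $A=A(n,\lambda,\Lambda,|\beta|,L)>0$,

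$$u(y)-u(x)\le A(y_n-x_n)\psi(y)\qquad\text{whenever }\pi x=\pi y,\ \ 0\le x_n\le y_n\le1. \tag{7}$$

Letting $x\to y=te_n$ in (7) gives $u_\beta(te_n)\le2At$. The same argument applies to $-u$, so the claim implies the lemma.

First let $y_n=1$. Then $|u(y)-u(x)|\le C(1+|y|)^3(y_n-x_n)$. This follows from (T3) in $B_1(y)$ if $|x-y|<1/2$, and from the growth bound otherwise. Since $\psi$ grows exponentially, we can fix $A$ so that (7) holds whenever $y_n=1$.

Suppose that (7) fails at some pair. Then, for a small $\varepsilon>0$, the function

$$\Theta(x,y)=u(y)-u(x)-A(y_n-x_n+\varepsilon)\psi(y)$$

takes a value $m>0$ at that pair. On the closed set

$$Z=\{(x,y):0\le x_n\le y_n\le1,\ |\pi(x-y)|\le1\}$$

we have $|x-y|\le1+|\beta|$, so $\Theta\to-\infty$ at infinity.

For each $j\in\mathbb N$, choose a maximum point over $Z$ of $\Theta(x,y)-j|\pi(x-y)|^2$. These points lie in the compact set $Z\cap\{\Theta\ge m\}$, and $\pi(x-y)\to0$ along them. Every limit point therefore has $\pi x=\pi y$ and $\Theta>0$. It has $x_n<y_n$, since otherwise $x=y$ and $\Theta\le0$. It has $y_n<1$ by the choice of $A$. So we can fix $j$ for which the maximum point $(x,y)$ satisfies

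$$x_n<y_n<1,\qquad |\pi(x-y)|<1.$$

*If $x_n=0$, move $x$ alone.* Up to an additive constant, the polynomial

$$\phi(z)=A\psi(y)z_n-j|\pi(z-y)|^2$$

touches $u$ from below at $x$. Since $\pi\beta=0$, we have $\beta\cdot D\phi=A\psi(y)>0$. This contradicts the boundary condition.

*If $x_n>0$, move $x$ and $y$ together.* The function

$$z\mapsto u(y+z)-u(x+z)-A(y_n-x_n+\varepsilon)\psi(y+z)$$

has an interior local maximum at $z=0$. By (T2), $u(y+\cdot)-u(x+\cdot)\in S(0)$ near $0$. Hence $\mathcal M^+(D^2\psi(y))\ge0$, which is again a contradiction. ∎

**Theorem 7.** *Let $k\in\{1,2\}$ and $0<\alpha<\alpha_k$, with $F$ convex if $k=2$. Let $\beta_n>0$, and let $\ell(x')$ be a polynomial of degree at most $k-1$. If $u\in C(\overline H)$ satisfies*

$$F(D^2u)=0\text{ in }H,\qquad \beta\cdot Du=\ell\text{ on }\partial H,\qquad |u(x)|\le C(1+|x|)^{k+\alpha},$$

*then $u$ is a polynomial of degree at most $k$.*

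*Proof.* Divide the boundary condition by $\beta_n$, and then subtract $x_n\ell(x')$ from $u$. By (2), we may thus assume that $\beta_n=1$ and $\ell=0$.

For $R\ge1$ and $z\in\partial H$ with $|z|\le R$, apply Lemma 6 to $R^{-k-\alpha}u(z+R\,\cdot)$. The constant $L$ is independent of $R$ and $z$, so

$$|u_\beta|/x_n\le CR^{k+\alpha-2}\quad\text{in }B_R^+.$$

If $k=1$, letting $R\to\infty$ gives $u_\beta=0$. If $k=2$, note that $u_\beta\in S(0)$ in $H$, by (T2) applied to difference quotients. For each fixed $r$, Lemma 5 then gives

$$\operatorname*{osc}_{B_r^+}\,(u_\beta/x_n)\le Cr^{a_*}R^{\alpha-a_*}\to0\qquad(R\to\infty).$$

In both cases $u_\beta=ax_n$ for a constant $a$, and $a=0$ if $k=1$.

The function $v=u-ax_n^2/2$ is therefore constant in the direction $\beta$. Extend it to $\mathbb R^n$ by $v(x)=v(\pi x)$. Every ball can be translated into $H$ along $\beta$, so $F(D^2v+a\,e_n\otimes e_n)=0$ in all of $\mathbb R^n$. Also $|v|\le C(1+|x|)^{k+\alpha}$. Fix $\alpha'\in(\alpha,a_k)$. By (T3),

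$$[D^kv]_{C^{\alpha'}(B_{R/2})}\le CR^{\alpha-\alpha'}\to0\qquad(R\to\infty).$$

Hence $v$ and $u$ are polynomials of degree at most $k$. ∎

## 5. The blow-up

**Lemma 8 (compactness).** *Consider charts $(\Omega^j,\Gamma^j)$ whose radii tend to infinity and whose graph functions $\varphi_j$ tend to $0$ locally uniformly. Let $F_j(D^2v_j)=f_j$ in $\Omega^j$ and $\beta_j\cdot Dv_j=g_j$ on $\Gamma^j$. Suppose that $F_j\to F$ locally uniformly and that, for every $R$,*

$$\limsup_j\|v_j\|_{L^\infty(\Omega^j_R)}<\infty,\qquad \|f_j\|_{L^n(\Omega^j_R)}+\sup_{\Gamma^j_R}\big(|\beta_j-\beta|+|g_j-\ell|\big)\to0,$$

*where $\beta$ is constant and $\ell$ is a polynomial. Then there is $v\in C(\mathbb R^n)$ such that, along a subsequence, $\sup_{\Omega^j_R}|v_j-v|\to0$ for every $R$. Moreover $F(D^2v)=0$ in $H$ and $\beta\cdot Dv=\ell$ on $\partial H$.*

*Proof.* Extend $v_j$ below the graph so that it is independent of $x_n$ there. Since $v_j\in S(f_j-F_j(0))$ in $\Omega^j$, Proposition 4 and the Arzelà–Ascoli theorem give $v$. By symmetry it suffices to show that $v$ is a supersolution.

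Suppose that $\phi$ touches $v|_{\overline H}$ from below at $x_0$ and violates the required inequality. If $x_0\in H$, this means $F(D^2\phi(x_0))>0$. If $x_0\in\partial H$, it means $\beta\cdot D\phi(x_0)>\ell(x_0)$. In the second case replace $\phi$ by $\phi-\tau x_n+Lx_n^2$, with $\tau>0$ small and $L$ large. This preserves the local touching and the strict boundary inequality, and it makes $F(D^2\phi(x_0))>0$ as well.

Next subtract $|x-x_0|^4$ from $\phi$. Take a small ball $V=B_r(x_0)$, with $\overline V\subset H$ if $x_0\in H$. For all small $\sigma>0$ and all large $j$, the function $w_j=v_j-\phi$ satisfies

$$\mathcal M^-(D^2w_j)\le|f_j|\text{ in }\Omega^j\cap V,\qquad \beta_j\cdot Dw_j\le-2\sigma\text{ on }\Gamma^j\cap V.$$

Apply Lemma 2 and let $j\to\infty$. The limit $v-\phi$ vanishes at $x_0$ and is at least $r^4$ on $\overline H\cap\partial V$. We obtain $0\ge r^4-2r\sigma$, which is false for small $\sigma$. ∎

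Fix $k\in\{1,2\}$ and $0<\alpha<\alpha_k$, and put $s=k-1+\alpha$. For a function $h$ on $\Gamma_1$, write $\|h\|_{C^s(0)}\le K$ if some polynomial $Q$ of degree at most $k-1$ satisfies $\|Q\|\le K$ and $|h-Q|\le K|x|^s$ on $\Gamma_1$.

**Theorem 9 (pointwise estimate).** *Let $u$ solve (1) in a chart of radius $1$, with $F$ convex if $k=2$. Assume that $|\varphi(x')|\le\omega(|x'|)|x'|$ for a modulus of continuity $\omega$, where $\omega(t)=Kt^\alpha$ if $k=2$. Assume also that $\|\beta\|_{C^s(0)},\|\gamma\|_{C^s(0)}\le K$ and that, for some constant $f_0$,*

$$\|u\|_{L^\infty(\Omega_1)}\le N,\qquad \|g\|_{C^s(0)}\le N,\qquad \|f-f_0\|_{L^n(\Omega_r)}\le Nr^s\quad(0<r\le1).$$

*Then there is a polynomial $P$ of degree at most $k$ with*

$$\|P\|\le CN,\qquad |u(x)-P(x)|\le CN|x|^{k+\alpha}\quad\text{in }\Omega_1,$$

*where $C=C(n,\lambda,\Lambda,\delta_0,\alpha,K,\omega)$.*

*Proof.* We may assume that $N=1$ and, subtracting $f_0$ from $F$ and $f$, that $f_0=0$. Below, $r$ and $t$ range over the dyadic numbers $1,\frac12,\frac14,\dots$

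**Step 1: reduction.** Let $P_r$ be a best uniform approximation to $u$ on $\Omega_r$ among polynomials of degree at most $k$, and put

$$E(r)=\|u-P_r\|_{L^\infty(\Omega_r)}\le1.$$

Since $\Omega_r\supset B_{r/4}(re_n/2)$, the equivalence of norms on polynomials gives

$$\|P_1\|\le C,\qquad \|(P_t-P_{t/2})(t\,\cdot)\|\le CE(t). \tag{8}$$

It suffices to prove that $E(r)\le Cr^{k+\alpha}$. Indeed, summing (8) then shows that $P_r$ converges to a polynomial $P$ with $\|(P-P_r)(r\,\cdot)\|\le Cr^{k+\alpha}$, and the theorem follows.

Suppose there is no such $C$. Then for each $j$ there is a problem satisfying the hypotheses for which $E(r)>jr^{k+\alpha}$ at some $r$. Take the largest such $r$, and write $E(r)=\theta r^{k+\alpha}$. We suppress the index $j$ on $r$, $\theta$, $u$ and the original data. As $j\to\infty$ we have $\theta\to\infty$ and $r\to0$. By the choice of $r$,

$$E(t)\le\theta t^{k+\alpha}\qquad(r\le t\le1). \tag{9}$$

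**Step 2: rescaling.** On $\Omega^j=r^{-1}\Omega_1$ define

$$v_j(x)=\frac{(u-P_r)(rx)}{\theta r^{k+\alpha}}.$$

By construction,

$$\|v_j-Q\|_{L^\infty(\Omega^j_1)}\ge1\quad\text{for every polynomial $Q$ of degree at most $k$.} \tag{10}$$

If $R\le1/r$ is one of $1,2,4,\dots$, then (8) and (9) give

$$\sup_{\Omega_{Rr}}|u-P_r|\le E(Rr)+C\sum_{r<t\le Rr}(Rr/t)^kE(t)\le C\theta(Rr)^{k+\alpha}.$$

Thus

$$|v_j(x)|\le C(1+|x|)^{k+\alpha}\quad\text{in }\Omega^j. \tag{11}$$

Using also $E\le1$, we get by dominated convergence

$$\frac{1+\|P_r\|}{\theta}\le\frac C\theta+C\sum_{t\le1}\min\Big\{\frac{t^{-k}}\theta,\ t^\alpha\Big\}\longrightarrow0. \tag{12}$$

**Step 3: the rescaled problem.** By (2), $F_j(D^2v_j)=f_j$, where $F_j$ has the same ellipticity constants and is convex if $k=2$. Here $f_j(x)=\theta^{-1}r^{1-s}f(rx)$, so

$$\|f_j\|_{L^n(\Omega^j_R)}\le R^s/\theta\to0.$$

On $\Gamma_1$ we have

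$$\beta\cdot D(u-P_r)=h-\gamma(u-P_r),\qquad h:=g-\beta\cdot DP_r-\gamma P_r.$$

In $h$, replace $g,\beta,\gamma$ by their approximating polynomials at $0$. Then discard all monomials that have degree at least $k$ or contain $x_n$. These monomials are $O(|x|^s)$ on $\Gamma_1$, because $k>s$ and $|x_n|\le C|x|^s$ there. We obtain a polynomial $p(x')$ of degree at most $k-1$ with

$$|h(x)-p(x')|\le C(1+\|P_r\|)|x|^s\quad\text{on }\Gamma_1.$$

Put $\beta_j(x)=\beta(rx)$ and $\ell_j(x')=p(rx')/(\theta r^s)$. On $\Gamma^j=r^{-1}\Gamma_1$ we then have

$$\beta_j\cdot Dv_j=\ell_j+\eta_j,\qquad |\eta_j|\le C\,\frac{1+\|P_r\|}\theta\,|x|^s+Cr|v_j|.$$

By (11) and (12), $\eta_j\to0$ uniformly on bounded sets. The graph functions $\varphi(r\,\cdot)/r$ also tend to $0$ locally uniformly, since $\omega$ is fixed. Along a subsequence, $\beta_j$ tends uniformly on bounded sets to a constant vector $\beta_\infty$ with $\beta_\infty\cdot e_n\ge\delta$.

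**Step 4: the limit.** Let $m_j=1+|F_j(0)|+\|\ell_j\|$. The operators $F_j(m_j\,\cdot)/m_j$ are uniformly Lipschitz and bounded at $0$. Along a subsequence, therefore,

$$m_j\to m\in[1,\infty],\qquad F_j(m_j\,\cdot)/m_j\to F_\infty,\qquad \ell_j/m_j\to\ell.$$

By Lemma 8, a subsequence of $v_j/m_j$ converges to a solution $v$ of

$$F_\infty(D^2v)=0\text{ in }H,\qquad \beta_\infty\cdot Dv=\ell\text{ on }\partial H.$$

If $m=\infty$, then $v=0$ in $\overline H$ by (11). This forces $F_\infty(0)=0$ and $\ell=0$. But $|F_\infty(0)|+\|\ell\|=\lim(m_j-1)/m_j=1$, a contradiction.

So $m<\infty$. By (11) and Theorem 7, $v$ agrees on $\overline H$ with a polynomial $Q$ of degree at most $k$. Then $\|v_j-mQ\|_{L^\infty(\Omega^j_1)}\to0$, which contradicts (10). ∎

**Proof of Theorem 1(b) and (c).** Take $k=1$ and $k=2$ respectively. Around each point of $\overline{\Omega'}\cap\Gamma$, choose a small chart and dilate it to radius $1$.

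For each $z\in\Gamma_{1/2}$, take coordinates centred at $z$ with $\nu(z)=e_n$. After a further dilation, independent of $z$, Theorem 9 applies with $K$ and $\omega$ independent of $z$. We take $f_0=0$ if $k=1$, and $f_0=f(z)$ if $k=2$. Then $N$ is at most a constant times the right-hand side of the desired estimate.

This gives polynomials $P_z$ with $\|P_z\|\le CN$ and $|u(y)-P_z(y)|\le CN|y-z|^{k+\alpha}$ in a neighbourhood of $z$ of fixed size. The bound extends to all of $\Omega_1$, because $u$ and $P_z$ are bounded there by $CN$. Lemma 3 now gives $\|u\|_{C^{k,\alpha}(\overline\Omega_{1/4})}\le CN$.

Finitely many such neighbourhoods, together with interior balls where (T3) applies, cover $\overline{\Omega'}$. This proves the theorem. ∎
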